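\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Knots with vanishing epsilon and prescribed Upsilon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o found an abstract chain complex with $\eps=0$ and $\Upsilon\ne0$, leaving open whether a knot in $S^3$ can have this property. We show that such knots exist. In fact $\Upsilon$ can be prescribed freely in every $\eps$--equivalence class, subject only to the known symmetry and integrality conditions and to $\Upsilon'(0)=-\tau$. The main tool is an analysis, modulo a power of $U$, of the surgery mapping cone.
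\end{abstract}

\section{Introduction}

Let $K$ be a knot in $S^3$, and let $-K$ be its inverse in the smooth concordance group $\mathcal C$. Knot Floer homology assigns to $K$ integers $\tau(K)$ and $\nu(K)\in\{\tau(K),\tau(K)+1\}$ \cite{OSz4Genus,OSzRatSurg}. From these Hom \cite{HomCable} defined an invariant $\eps(K)\in\{-1,0,1\}$, which vanishes exactly when
$$\nu(K)=\nu(-K)=0.$$
The knots with $\eps=0$ form a subgroup of $\mathcal C$, and two knots in the same coset are called {\it $\eps$--equivalent} \cite{HomComplex}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} defined another invariant, the piecewise linear function $\Upsilon_K\co[0,2]\to\mathbb R$. It is additive under connected sum, and $\Upsilon_K'(0)=-\tau(K)$.

Both invariants are controlled by the numbers $V_s(K)$ which appear in Ni and Wu's formula for the correction terms of Dehn surgeries \cite{NW}. In their work on cosmetic surgeries, Ni and Wu showed that $V_0(K)=0$ forces $\nu(K)\le0$. Thus $V_0(K)=V_0(-K)=0$ implies $\eps(K)=0$. It also implies $\Upsilon_K=0$; see \cite{HomSurvey}.

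The relation between $\eps$ and $\Upsilon$ is less clear. There is an abstract complex, having the formal properties of a knot Floer complex, with $\eps=0$ and $\Upsilon\ne0$ \cite[Section~9]{OSS}. This left the following question open.

\begin{ques}\label{ques:Main}
Is there a knot $K\subset S^3$ with $\eps(K)=0$ and $\Upsilon_K\ne0$?
\end{ques}

Each of the two invariants detects a summand of infinite rank in the group of topologically slice knots \cite{HomSummand,OSS}. Kim and Park \cite{KP} used $\Upsilon$ to find such a summand among knots with trivial Alexander polynomial. Dai, Hom, Stoffregen and Truong \cite{DHST} constructed infinitely many homomorphisms $\varphi_i\co\mathcal C\to\Z$ which depend only on the $\eps$--equivalence class. The reverse of Question~\ref{ques:Main} was answered by Hom \cite{HomNote}, who found a knot with $\Upsilon=0$ and $\eps\ne0$, and Wang \cite{Wang} found infinitely many independent knots of this kind. To our knowledge, no knot as in Question~\ref{ques:Main} has been found before.

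Our main theorem answers the question.

\begin{thm}\label{thm:Main}
For any integers $j,n$ with $0<2j<n$, there is a knot $J=J_{j,n}$ in $S^3$ such that

(a) $\eps(J)=0$;

(b) $\Upsilon_J(t)=\min\{0,\,2j-nt\}$ for $0\le t\le1$;

(c) the Alexander polynomial of $J$ is $1$.
\end{thm}

These examples suffice to determine all the relations between the two invariants. Let $\mathcal G$ be the group of continuous functions $f\co[0,2]\to\mathbb R$ with the following properties:
\begin{itemize}
\item $f(0)=0$ and $f(2-t)=f(t)$;
\item $f$ consists of finitely many linear pieces, each of integer slope;
\item $t\cdot\Delta f'(t)\in2\Z$ for all $t\in(0,2)$, where $\Delta f'(t)$ is the jump of $f'$ at $t$.
\end{itemize}
By \cite{OSS}, $\Upsilon_K\in\mathcal G$ for every knot $K$.

\begin{thm}\label{thm:Real}
Let $K_0$ be a knot in $S^3$, and let $f\co[0,2]\to\mathbb R$ be a function. There is a knot $K$ which is $\eps$--equivalent to $K_0$ and has $\Upsilon_K=f$ if and only if
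$$f\in\mathcal G\quad\text{and}\quad f'(0)=-\tau(K_0).$$
In this case $K$ can be chosen to be topologically concordant to $K_0$ and to have the same Alexander polynomial.
\end{thm}

\begin{rem}
In particular the image of $\Upsilon$ is exactly $\mathcal G$, even on knots with trivial Alexander polynomial. Moreover, a homomorphism on $\mathcal C$ which is determined by $\Upsilon$, and also by the $\eps$--equivalence class, is determined by $\tau$. See Corollary~\ref{cor:Split}.
\end{rem}

\begin{rem}
We always have $2V_0(K)\ge-\Upsilon_K(1)$. So the formula of Ni and Wu gives
$$d(S^3_1(J_{j,n}))=-2V_0(J_{j,n})\le 2j-n.$$
Hence $V_0$ is unbounded on the knots with $\nu(K)=\nu(-K)=0$, and their implication has no converse.
\end{rem}

Our method resembles that of \cite{NW}. There the surgery mapping cone is studied through the powers of $U$ by which the maps $v_s,h_s$ act, and the resulting inequality is applied to a knot and to its mirror in order to force an equality. We measure these powers of $U$ on the chain level, modulo $U^M$. This gives the following comparison between satellites, whose notation is explained in Section~\ref{sect:Cone}.

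\begin{prop}\label{prop:Transfer}
Let $Q$ be a pattern with winding number zero, let $K$ be a knot in $S^3$, and let $0\le e<M$ be integers. Suppose that
$$U^ev_1\co A_1(K)\to B(K)/U^M$$
is null-homotopic. Then there is a map of type $(e,M)$ from $Q(K)$ to $Q_{-1}(O)$.
\end{prop}

The knot $J_{j,n}$ is a satellite whose companion is a connected sum of three torus knots. We apply Proposition~\ref{prop:Transfer} to this companion and to its mirror, and obtain two bounds on $\Upsilon$ which coincide.

Several other ingredients have appeared before. The $2$--handle cobordism of the companion was used to study satellites in \cite{Roberts,CFHH}. Its map on $\widehat{HF}$ is related to $\nu$ and $\tau$ in \cite{HMP,HR}, and Truong \cite{Truong} studied versions of $\nu$ modulo powers of $U$. Our patterns come from the $L$--space links of Y.~Liu \cite{YLiu}, so they belong to the class of satellite operators studied by Chen, Zemke and Zhou \cite{CZZ}.

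The plan of the paper is the following. Section~\ref{sect:Cone} reviews the surgery formula and proves Proposition~\ref{prop:Transfer}. Section~\ref{sect:PC} constructs the pattern and the companion. Theorem~\ref{thm:Main} is proved in Section~\ref{sect:Main}, and Theorem~\ref{thm:Real} in Section~\ref{sect:Real}.


\section{The mapping cone and satellite knots}\label{sect:Cone}

\subsection{The knot Floer complex}

Let $\F=\Z/2\Z$, and put
$$R=\F[W,Z],\qquad U=WZ,\qquad \m=(W,Z)\subset R.$$
Suppose $K$ is a null-homologous knot in a rational homology sphere $Y$, and $\ft\in\Spinc(Y)$. We regard the knot Floer complex $C=C(Y,K,\ft)$ of \cite{OSzKnot} as a finitely generated free bigraded complex over $R$, as in \cite{ZemkeGr}. The bidegrees of $W$, $Z$ and $\partial$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$. An element of bidegree $(a,b)$ has Alexander grading $(a-b)/2$. Setting $Z=1$ gives the complex
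$$B=C/(Z-1)\simeq CF^-(Y,\ft)$$
over $\F[U]$. We normalize the gradings so that the tower in $H_*(B)$ has its generator in grading $d(Y,\ft)$.

When $Y=S^3$ we write $C(K)$. For the unknot $O$ we have $C(O)=R$. Connected sum corresponds to tensor product, and $C(-K)$ is the dual of $C(K)$. Up to homotopy equivalence, $C(K)$ does not depend on the orientation of $K$, and it is symmetric under exchanging $W$ and $Z$. This symmetry also holds for $C(Y,K,\ft)$ when $\ft$ is self-conjugate.

Let $A_s\subset C$ be the summand in Alexander grading $s$. It is a complex over $\F[U]$, and setting $Z=1$ defines
$$v_s\co A_s\to B,\qquad v_s=v_{s+1}\circ Z.$$
Suppose $Y$ is an $L$--space. Then the image of $v_s$ in $H_*(B)=\F[U]$ is generated by some $U^{V_s}$. For knots in $S^3$, these are the numbers $V_s(K)$ of \cite{NW}. If $\ft$ is self-conjugate, then $V_{-s}=V_s+s$.

Let $L(N,1)$ be the $N$--surgery on $O$. For $N\gg0$, the large surgery formula \cite{OSzKnot} identifies $H_*(A_s)$ with $HF^-(Y_N(K),(s,\ft))$, and
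\begin{equation}\label{eq:Corr}
d(Y_N(K),(s,\ft))=d(L(N,1),s)+d(Y,\ft)-2V_s,\qquad 0\le s\le N/2.
\end{equation}
For $Y=S^3$, this is a special case of \cite[Proposition~1.6]{NW}.

The next lemma is a form of the staircase theorem of \cite{OSzLens}.

\begin{lem}\label{lem:Stair}
Suppose $Y$ is an $L$--space, $\ft$ is self-conjugate, and $Y_N(K)$ is an $L$--space for all $N\gg0$. Let $I\subset R$ be the span of the monomials $W^aZ^{a+s}$ with $s\in\Z$ and $a\ge V_s$. Then $I$ is an ideal, and after both gradings are shifted by $-d(Y,\ft)$, the complex $C(Y,K,\ft)$ is homotopy equivalent to a free resolution of $I$.
\end{lem}
\begin{proof}
Each $H_*(A_s)$ is isomorphic to $\F[U]$, so each $v_s$ is injective on homology. Thus $H_*(C)$ injects into $H_*(Z^{-1}C)=\F[W,Z^{\pm1}]$, with image $I$. We have $I\subset R$ because $V_s+s=V_{-s}\ge0$.

The ideal $I$ has a bigraded free resolution $F_1\to F_0$ of length at most one. Send the generators of $F_0$ to cycles in $C$ representing them, and send the generators of $F_1$ to null-homologies of the corresponding relations. This defines a quasi-isomorphism. Its cone is an acyclic complex of free modules over a ring of finite global dimension, hence is contractible.
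\end{proof}

Lemma~\ref{lem:Stair} applies to a positive torus knot $T=T_{p,q}$, and we denote its ideal by $I(T)$. If $g=(p-1)(q-1)/2$ and $S$ is the semigroup generated by $p$ and $q$, then
\begin{equation}\label{eq:Semigroup}
V_s(T)=\#\big(S\cap[0,g-s)\big);
\end{equation}
see \cite{BL}. In particular, $V_s(T_{2,2k+1})=\max\{0,\lceil\frac{k-s}2\rceil\}$ for $s\ge0$, and $I(T_{2,2k+1})=\m^k$.

\begin{defn}
Let $K,K'$ be knots in $S^3$, and let $0\le e<M\le\infty$. A {\it map of type $(e,M)$} from $K$ to $K'$ is an $R$--linear chain map
$$C(K)\to C(K')/U^M$$
of bidegree $(-2e,-2e)$ with the following property: after setting $Z=1$, the induced map $\F[U]\to\F[U]/U^M$ on homology sends $1$ to $U^e$. Here $U^\infty=0$. A map of type $(0,\infty)$ is called {\it local}.
\end{defn}

A map of type $(e,M)$ followed by a local map is again of type $(e,M)$. We will construct such maps from Zemke's link cobordism maps \cite{ZemkeFun,ZemkeGr}, of which we need only the following case.

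\begin{thm}[Zemke]\label{thm:Zemke}
Let $X$ be a connected cobordism from $Y_0$ to $Y_1$, where $Y_0,Y_1$ are rational homology spheres. Let $\Sigma\subset X$ be an annulus between null-homologous knots $K_0\subset Y_0$ and $K_1\subset Y_1$, with $[\Sigma]=0\in H_2(X,\partial X)$. For each $\s\in\Spinc(X)$, there is an $R$--linear chain map
$$C(Y_0,K_0,\s|_{Y_0})\to C(Y_1,K_1,\s|_{Y_1})$$
which shifts both gradings by $(c_1(\s)^2-2\chi(X)-3\sigma(X))/4$. After setting $Z=1$, it induces the cobordism map $F_{X,\s}$ on $HF^-$.
\end{thm}

\begin{lem}\label{lem:Twist}
Suppose $K'$ is obtained from $K$ by $(-1)$--surgery on an unknot which has linking number zero with $K$. Then there is a local map from $K$ to $K'$. In particular, this holds if $K'$ is obtained by changing a positive crossing of $K$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:Zemke} to the product annulus in the trace of the surgery, using a $\Spinc$ structure with $c_1^2=-1$. The trace is a blow-up of $S^3\times[0,1]$, so $F_{X,\s}$ is an isomorphism of degree zero.
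\end{proof}

\subsection{The surgery formula modulo a power of $U$}

Let $K$ be a knot in $S^3$. Let $X(K)$ be the $2$--handle cobordism from $S^3$ to $S^3_1(K)$. Define $h_s\co A_s\to B$ by setting $W=1$ and then applying a graded homotopy equivalence $C/(W-1)\simeq B$. Take a copy $B_s$ of $B$ for each $s\in\Z$, and let $\mathbb X$ be the mapping cone of
$$\prod_{s}A_s\to\prod_sB_s,$$
where $A_s$ maps to $B_s$ by $v_s$ and to $B_{s+1}$ by $h_s$. In forming $\mathbb X$, each factor is completed over $\F[[U]]$. We use the integer surgery formula of \cite{OSzIntSurg}, in the minus version proved in \cite{MO}.

\begin{thm}[Ozsv\'ath--Szab\'o, Manolescu--Ozsv\'ath]\label{thm:MC}
There is an isomorphism of modules
$$H_*(\mathbb X)\cong HF^-(S^3_1(K))\otimes_{\F[U]}\F[[U]].$$
Under this isomorphism, the inclusion of each $B_s$ induces $F_{X(K),\s}$ for some $\s\in\Spinc(X(K))$.
\end{thm}

The following lemma is the key step.

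\begin{lem}\label{lem:Functional}
Suppose $0\le e<M<\infty$, and $U^ev_1\co A_1\to B/U^M$ is null-homotopic. Then there are $\s\in\Spinc(X(K))$ and a homogeneous $\F[U]$--linear chain map
$$\lambda\co CF^-(S^3_1(K))\to\F[U]/U^M$$
such that $\lambda_*(F_{X(K),\s}(1))=U^e$.
\end{lem}
\begin{proof}
Fix a graded homotopy equivalence $\beta\co B\to\F[U]$. The only maps entering $B_1$ in the mapping cone are $v_1$ and $h_0$. Since $v_0=v_1\circ Z$, the map $U^e\beta v_0$ is null-homotopic modulo $U^M$. By the symmetry exchanging $W$ and $Z$, so is $U^e\beta h_0$. Choose $\F[U]$--linear maps $H_i\co A_i\to\F[U]/U^M$, $i=0,1$, with
$$H_1\partial=U^e\beta v_1,\qquad H_0\partial=U^e\beta h_0.$$
Define $\mathbb X\to\F[U]/U^M$ to be $U^e\beta$ on $B_1$, to be $H_i$ on $A_i$ for $i=0,1$, and to be zero on the product of the other factors. The two equations say that this is a chain map.

Let $\s$ correspond to $B_1$. By Theorem~\ref{thm:MC}, we get a module homomorphism $HF^-(S^3_1(K))\to\F[U]/U^M$ which sends $F_{X(K),\s}(1)$ to $U^e$. Both elements are homogeneous, so one homogeneous component of this homomorphism has the same property. Finally, the cycles in $CF^-(S^3_1(K))$ form a graded direct summand, because the boundaries form a free $\F[U]$--module. So this component is induced by a homogeneous chain map.
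\end{proof}

A {\it pattern} is a knot $Q\subset S^1\times D^2$. We write $Q(K)$ for the untwisted satellite with companion $K$, and $Q_k$ for the pattern obtained from $Q$ by $k$ right-handed full twists of the solid torus.

\begin{lem}\label{lem:Annulus}
Suppose $Q$ has winding number zero. There is an annulus in $X(K)$, trivial in $H_2(X(K),\partial X(K))$, from $Q(K)\subset S^3$ to a copy of $Q_{-1}(O)$ lying in a ball in $S^3_1(K)$.
\end{lem}
\begin{proof}
The knot $K\subset S^3$ bounds the extended core of the $2$--handle. This disk has a neighborhood $D^2\times D^2$, where $\partial D^2\times D^2$ is a neighborhood of $K$ parametrized by the framing $+1$. So the image of $Q_{-1}$ in $\partial D^2\times D^2$ is $Q(K)$.

Let $D'\subset D^2$ be a smaller concentric disk, and remove the interior of the ball $D'\times D^2$. Moving $Q_{-1}$ radially in the first factor, we get an annulus from $Q(K)$ to a knot in the new boundary sphere. The solid torus $\partial D'\times D^2$ is unknotted and zero-framed in this sphere. With the orientation of an outgoing end, the knot is therefore $Q_{-1}(O)$. The annulus is null-homologous relative to the boundary, since $Q_{-1}$ is null-homologous in the solid torus.

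Now remove a neighborhood of an arc, disjoint from the annulus, which joins the new sphere to $S^3_1(K)$. The resulting manifold is again $X(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Transfer}]
Take $\s$ and $\lambda$ from Lemma~\ref{lem:Functional}. Lemma~\ref{lem:Annulus}, Theorem~\ref{thm:Zemke} and the connected sum formula give a chain map
$$C(Q(K))\to CF^-(S^3_1(K))\otimes_{\F[U]}C(Q_{-1}(O)).$$
Compose it with $\lambda\otimes\mathrm{id}$. The composite takes values in $C(Q_{-1}(O))/U^M$, and it shifts the two gradings by the same amount. After setting $Z=1$, it sends $1$ to $\lambda_*(F_{X(K),\s}(1))=U^e$. As $e<M$, this element is nonzero, so the common shift is $-2e$.
\end{proof}


\section{The pattern and the companion}\label{sect:PC}

\subsection{The pattern}

For $n\ge1$, let $L_n$ be the two-bridge link $b(4n^2+4n,-2n-1)$. Thus $L_1$ is a Whitehead link. Both components of $L_n$ are unknots, and they can be interchanged by an isotopy. We use the following known facts.

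\begin{thm}[\cite{YLiu,BLiu,GLM}]\label{thm:Liu}
The link $L_n$ has linking number zero, and its Alexander polynomial is $\pm\sum c_{a,b}\,t_1^{a+1/2}t_2^{b+1/2}$, where
$$c_{a,b}=\begin{cases}(-1)^{a+b}&\text{if }|a+\frac12|+|b+\frac12|\le n,\\0&\text{otherwise.}\end{cases}$$
For all $N',N\gg0$ the surgery $S^3_{N',N}(L_n)$ is an $L$--space, and
$$d(S^3_{N',N}(L_n),(s,0))=d(L(N',1),s)+d(L(N,1),0)-2\,\Big|\sum_{a\ge s,\ b\ge0}c_{a,b}\Big|$$
for $0\le s\le N'/2$.
\end{thm}

The $L$--space property, which fixes our choice of chirality, is due to Y.~Liu \cite{YLiu}. This family and its Alexander polynomials are discussed in \cite{BLiu}. The last formula is a case of the extension by Gorsky, B.~Liu and Moore \cite{GLM} of the formula of Ni and Wu to $L$--space links with linking number zero. For $0\le s<n$ and $r=n-s$, summing along the diagonals gives
\begin{equation}\label{eq:hFunction}
\Big|\sum_{a\ge s,\ b\ge0}c_{a,b}\Big|=r-(r-1)+\cdots\pm1=\Big\lceil\frac{n-s}2\Big\rceil.
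\end{equation}
For $s\ge n$ the sum is zero.

Fix $n$ and write $L_n=P\cup\eta$. We regard $P$ as a pattern in the exterior of $\eta$. It has winding number zero, and $P(O)=O$.

\begin{lem}\label{lem:Top}
There is a local map $C(P_{-1}(O))\to R$ whose image is contained in $\m^n$.
\end{lem}
\begin{proof}
Fix $N\gg0$, and let $Y=S^3_N(\eta)=L(N,1)$. The knot $P$ is null-homologous in $Y$, with the same Seifert framing as in $S^3$, and its large surgeries are $L$--spaces. Comparing (\ref{eq:Corr}) with Theorem~\ref{thm:Liu} and (\ref{eq:hFunction}), we see that $(Y,P,0)$ has the same numbers $V_s$ as $T_{2,2n+1}$. By Lemma~\ref{lem:Stair}, there is a quasi-isomorphism
\begin{equation}\label{eq:Aug}
C(Y,P,0)\to\m^n
\end{equation}
which lowers both gradings by $d(Y,0)=(N-1)/4$.

The knot $P\subset S^3_1(\eta)=S^3$ is $P_{-1}(O)$. Attach $2$--handles along $N-1$ parallel meridians of $\eta$, each with framing $-1$ in the surgery diagram. This gives a simply connected cobordism $X$ from $S^3_1(\eta)$ to $Y$. After $\eta$ is blown down, the meridians have framings $-2$ and mutual linking numbers $-1$, and they have linking number zero with $P$. Hence $X$ is spin and negative definite, and the product annulus over $P$ is trivial in $H_2(X,\partial X)$.

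The spin structure on $X$ induces a map of degree $(N-1)/4$, which is an isomorphism on $HF^\infty$ \cite{OSzAbGr}. So its restriction $i$ to $Y$ satisfies $d(Y,i)\ge(N-1)/4$. Since
$$d(L(N,1),i)=\frac{(N-2i)^2-N}{4N},\qquad 0\le i<N,$$
we must have $i=0$, and the map is an isomorphism on $HF^-$. Now compose the map given by Theorem~\ref{thm:Zemke} with (\ref{eq:Aug}).
\end{proof}

\begin{lem}\label{lem:Unknot}
For every knot $K$, the satellite $P(K)$ can be unknotted by $n$ crossing changes, all from positive to negative.
\end{lem}
\begin{proof}
Write $[a,b,c]=a+1/(b+1/c)$. Then
$$[2n,1,2n]=\frac{4n^2+4n}{2n+1},\qquad [2n,-1,2n]=\frac{4(n-1)^2+4(n-1)}{2(n-1)+1}.$$
So changing the middle crossing in the standard diagram of $L_n$ gives $L_{n-1}$, where $L_0$ is the unlink. Both links have linking number zero, so this is a crossing of a component with itself. As the components are interchangeable, we may assume that it is a crossing of $P$. By induction, $n$ crossing changes in the solid torus turn $P$ into an unknot contained in a ball.

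These crossing changes unknot both $P(K)$ and $P_{-1}(O)$, and their signs are the same in the two cases. Reduce the map of Lemma~\ref{lem:Top} modulo $W$. A homogeneous generator of the free part of $H_*(C(P_{-1}(O))/W)$ has Alexander grading $\tau=\tau(P_{-1}(O))$. It is sent to $Z^\tau$, so $\tau\ge n$. A crossing change lowers $\tau$ by at most one, and can lower it only when the crossing is changed from positive to negative \cite{OSz4Genus}. Hence all $n$ changes are of this kind.
\end{proof}

\subsection{The companion}

Given $0<2j<n$, put
$$p=2n+3,\qquad q=jp+2,\qquad g=\frac{(p-1)(q-1)}2,\qquad m=g-jp.$$
Then $p,q$ are coprime and $m>0$. Define
\begin{equation}\label{eq:Companion}
K_{j,n}=T_{2,4n+1}\,\#\,T_{2,2m+1}\,\#\,(-T_{p,q}).
\end{equation}
For example, $K_{1,3}=T_{2,13}\#T_{2,63}\#(-T_{9,11})$.

\begin{lem}\label{lem:VTorus}
We have $V_{m+2n+1}(T_{p,q})=j$ and $U^j\m^m\subset I(T_{p,q})$.
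\end{lem}
\begin{proof}
Let $S$ be the semigroup generated by $p,q$. As $q>jp$, the elements of $S$ less than $jp$ are $0,p,\dots,(j-1)p$. Since $g-(m+2n+1)=(j-1)p+2$, the first claim follows from (\ref{eq:Semigroup}). We also see that $V_s(T_{p,q})\le j$ for $s\ge m$.

If $ap+bq<g$ with $a,b\ge0$, then $b\le(p-3)/2$. So every element of $S\cap[0,g)$ is congruent modulo $p$ to one of $0,2,\dots,p-3$. In particular, no two of these elements are consecutive. For $0\le s\le m$ it follows that
$$V_s(T_{p,q})=j+\#\big(S\cap[jp,\,jp+m-s)\big)\le j+\Big\lceil\frac{m-s}2\Big\rceil.$$
Thus $V_s(T_{p,q})\le V_s(T_{2,2m+1})+j$ for all $s\ge0$. Since $V_{-s}=V_s+s$, this holds for all $s\in\Z$, which is the second claim.
\end{proof}

\begin{prop}\label{prop:Companion}
Let $K=K_{j,n}$.

(a) For the knot $-K$, the map $v_1$ is null-homotopic modulo $U^j$.

(b) For the knot $K$, the map $U^jv_1$ is null-homotopic modulo $U^n$.
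\end{prop}
\begin{proof}
(a) A cycle in $C(T_{2,2k+1})$ representing $Z^k\in\m^k$ can be viewed as a chain map $C(-T_{2,2k+1})\to R$. This map raises the Alexander grading by $k$, and it becomes a homotopy equivalence when $Z=1$. Tensor these maps, for $k=2n$ and $k=m$, with the quasi-isomorphism $C(T_{p,q})\to I(T_{p,q})$. We get a chain map
$$\phi\co C(-K)\to I(T_{p,q})\subset R$$
which raises the Alexander grading by $m+2n$. So $\phi(A_1)$ lies in the part of $I(T_{p,q})$ with Alexander grading $m+2n+1$. By Lemma~\ref{lem:VTorus}, this part is divisible by $W^j$. Setting $Z=1$ turns $\phi$ into a homotopy equivalence $\beta\co B\to\F[U]$ with $\beta v_1\equiv0\pmod{U^j}$, which proves (a).

(b) By Lemma~\ref{lem:VTorus}, multiplication by $U^j$ maps $\m^m$ into $I(T_{p,q})$. Lifting it to free resolutions gives a map of type $(j,\infty)$ from $T_{2,2m+1}$ to $T_{p,q}$. By duality, this is a map of the same type from $T_{2,2m+1}\#(-T_{p,q})$ to $O$. Tensoring with $C(T_{2,4n+1})\to\m^{2n}$, we get a map
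$$\psi\co C(K)\to\m^{2n}\subset R$$
of type $(j,\infty)$. A monomial in $\psi(A_1)$ has the form $W^aZ^{a+1}$ with $2a+1\ge2n$, so $a\ge n$. Hence setting $Z=1$ gives a chain map $\bar\psi\co B\to\F[U]$ with $\bar\psi v_1\equiv0\pmod{U^n}$. Since $B\simeq\F[U]$, the map $\bar\psi$ is homotopic to $U^j$ times a homotopy equivalence. This proves (b).
\end{proof}

\begin{rem}
The factor $U^j$ in (b) cannot be cancelled. Indeed $\tau(K)=2n-jp<0$, so $v_1$ is not null-homotopic even modulo $U$. This is why we work on the chain level: the number $V_1(K)$ does not see this distinction.
\end{rem}


\section{Proof of the main theorem}\label{sect:Main}

We recall the definition of $\Upsilon$ from \cite{OSS}. Fix $t\in(0,2)$. In $C(K)$, substitute $W=\mathsf v^{2-t}$ and $Z=\mathsf v^t$, working over the ring of long power series in $\mathsf v$ with nonnegative real exponents. Give $\mathsf v$ the grading $-1$, and give an element of bidegree $(a,b)$ the grading $(1-\frac t2)a+\frac t2b$. Then $\Upsilon_K(t)$ is the maximal grading of a homogeneous non-torsion homology class. We have $\Upsilon_{-K}=-\Upsilon_K$.

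We also need a theorem of Alishahi and Eftekhary \cite{AE}: if $K,K'$ differ by a crossing change, then there are $R$--linear chain maps $C(K)\to C(K')\to C(K)$ whose composite is homotopic to multiplication by $Z$. It lets us pass from cycles modulo $U^M$ to actual cycles.

\begin{lem}\label{lem:Bound}
Suppose $J$ can be unknotted by $n$ crossing changes. Suppose there is a map of type $(e,M)$ from $-J$ to $O$, with $M<\infty$, whose image lies in the image of $\m^k$ in $R/U^M$. Then
$$\Upsilon_J(t)\ge\min\{kt,\,2M-nt\}-2e,\qquad 0<t\le1.$$
If $e=0$, then also $\nu(J)\le0$.
\end{lem}
\begin{proof}
Lift the given map to a homogeneous $R$--linear map $C(-J)\to\m^k$. By duality, this is an element $x\in\m^kC(J)$ of bidegree $(-2e,-2e)$, with
$$\partial x=U^My$$
for some $y\in C(J)$. After setting $Z=1$, the element $x$ represents $U^e\ne0$ in $H_*(B/U^M)=\F[U]/U^M$.

If $e=0$, then $x$ is a cycle in $\widehat A_0=A_0/U$ which maps to the generator of $\widehat{HF}(S^3)=H_*(B/U)$. By the definition of $\nu$ \cite{OSzRatSurg}, this means $\nu(J)\le0$.

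Since $C(J)$ is free, $y$ is a cycle, and its homology class is killed by $U^M$. By the theorem of Alishahi and Eftekhary, multiplication by $Z^n$ on $H_*(C(J))$ factors through the torsion-free module $H_*(C(O))=R$. So $Z^ny=\partial z$ for some homogeneous $z$, and
$$c=Z^nx+U^Mz$$
is a cycle of bidegree $(-2e,-2e-2n)$. After setting $Z=1$ it is congruent to $x$ modulo $U^M$, so it is nonzero in $H_*(B)=\F[U]$. Therefore $c$ generates the homology of $U^{-1}C(J)\simeq U^{-1}R$, and it remains non-torsion after the substitution.

After the substitution, $c$ has grading $-2e-nt$. As $t\le2-t$, the term $Z^nx$ is divisible by $\mathsf v^{(n+k)t}$. The term $U^Mz$ is divisible by $\mathsf v^{2M}$. Dividing $c$ by the smaller of these two powers gives a non-torsion cycle of grading $\min\{kt,2M-nt\}-2e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $P$ be the pattern given by $L_n$, let $K=K_{j,n}$ be the knot in (\ref{eq:Companion}), and put
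$$J=P(K).$$
Since $P$ has winding number zero and $P(O)=O$, the Alexander polynomial of $J$ is $1$. This proves (c). By Lemma~\ref{lem:Unknot}, both $J$ and $-J$ can be unknotted by $n$ crossing changes.

Lemmas~\ref{lem:Unknot} and~\ref{lem:Twist} give a local map from $J$ to $O$. This is a non-torsion cycle of bidegree $(0,0)$ in $C(-J)$. So $V_0(-J)=0$ and $\Upsilon_{-J}\ge0$. Using \cite[Proposition~4.1]{NW}, we get
\begin{equation}\label{eq:First}
\nu(-J)\le0,\qquad\Upsilon_J(t)\le0.
\end{equation}

Next, let $\overline P$ be the mirror of the pattern $P$, so that $-J=\overline P(-K)$ up to orientation. Propositions~\ref{prop:Companion}~(a) and~\ref{prop:Transfer} give a map of type $(0,j)$ from $-J$ to $\overline P_{-1}(O)$. The unknot $\overline P(O)$ is obtained from $\overline P_{-1}(O)$ by $(-1)$--surgery on a meridian of the solid torus. So Lemma~\ref{lem:Twist} gives a local map from $\overline P_{-1}(O)$ to $O$. We apply Lemma~\ref{lem:Bound} to the composite, with $k=0$, and obtain
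\begin{equation}\label{eq:Second}
\nu(J)\le0,\qquad\Upsilon_J(t)\ge\min\{0,\,2j-nt\}\quad\text{for }0<t\le1.
\end{equation}

Finally, Propositions~\ref{prop:Companion}~(b) and~\ref{prop:Transfer} give a map of type $(j,n)$ from $J$ to $P_{-1}(O)$. Composing with the map of Lemma~\ref{lem:Top}, we get a map of type $(j,n)$ from $J$ to $O$ with values in the image of $\m^n$. Lemma~\ref{lem:Bound}, applied to the knot $-J$ with $k=n$, yields
\begin{equation}\label{eq:Third}
-\Upsilon_J(t)\ge\min\{nt,\,2n-nt\}-2j=nt-2j\quad\text{for }0<t\le1.
\end{equation}

The three bounds (\ref{eq:First}), (\ref{eq:Second}) and (\ref{eq:Third}) on $\Upsilon_J$ prove (b). We also have
$$\tau(J)\le\nu(J)\le0,\qquad-\tau(J)\le\nu(-J)\le0.$$
Hence $\tau(J)=\nu(J)=\nu(-J)=0$, which proves (a).
\end{proof}


\section{The realization of $\Upsilon$}\label{sect:Real}

Let $\mathcal G_0\subset\mathcal G$ be the subgroup of functions with $f'(0)=0$. Write $f_{j,n}=\Upsilon_{J_{j,n}}\in\mathcal G_0$.

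\begin{lem}\label{lem:Basis}
The functions $f_{j,n}$ with $0<2j<n$ and $\gcd(j,n)=1$ form a basis of the abelian group $\mathcal G_0$.
\end{lem}
\begin{proof}
A function $f\in\mathcal G_0$ is determined by the jumps of $f'$ in $(0,1)$. The only such jump of $f_{j,n}'$ is at $2j/n$, and it equals $-n$. So the given functions are independent.

Suppose $f'$ has a nonzero jump $\delta$ at $t\in(0,1)$. Since $\delta$ and $t\delta/2$ are integers, $t/2$ is rational. If $t/2=j/n$ in lowest terms, then $0<2j<n$ and $n$ divides $\delta$. Adding $(\delta/n)f_{j,n}$ to $f$ removes this jump and changes no other jump in $(0,1)$. After finitely many steps we reach the zero function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Real}]
The conditions are necessary by \cite{OSS}, because $\eps$--equivalent knots have the same $\tau$.

Conversely, if they hold, then $f-\Upsilon_{K_0}\in\mathcal G_0$. By Lemma~\ref{lem:Basis}, there is a connected sum $J$ of knots $\pm J_{j,n}$ with $\Upsilon_J=f-\Upsilon_{K_0}$. By Theorem~\ref{thm:Main}, $\eps(J)=0$ and $J$ has Alexander polynomial $1$. In particular $J$ is topologically slice \cite{FQ}. The knot $K=K_0\#J$ has all the required properties.
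\end{proof}

\begin{cor}\label{cor:Split}
(a) Every function in $\mathcal G$ is the $\Upsilon$ invariant of a knot with Alexander polynomial $1$.

(b) The knots $J_{j,n}$ with $\gcd(j,n)=1$ form a basis of a direct summand $\Z^\infty$ of $\mathcal C$. All knots in this summand are topologically slice and have $\eps=0$.

(c) Suppose a homomorphism on $\mathcal C$ vanishes on all knots with $\eps=0$ and on all knots with $\Upsilon=0$. Then it factors through $\tau$.
\end{cor}
\begin{proof}
The untwisted positive Whitehead double of the right-handed trefoil has Alexander polynomial $1$ and $\tau=1$ \cite{Hedden}. Applying Theorem~\ref{thm:Real} to its multiples proves (a).

The map $K\mapsto\Upsilon_K-\tau(K)\Upsilon_{T_{2,3}}$ is a homomorphism from $\mathcal C$ to $\mathcal G_0$. By Lemma~\ref{lem:Basis} it sends the knots in (b) to a basis. Together with Theorem~\ref{thm:Main}, this proves (b).

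If $\tau(K)=0$, then Theorem~\ref{thm:Real} gives a knot $J$ with $\eps(J)=0$ and $\Upsilon_J=\Upsilon_K$. A homomorphism as in (c) vanishes on $J$ and on $K\#(-J)$, hence on $K$.
\end{proof}


\end{document}
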